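\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Sticky-Threshold Diffusions, Reversibility\\
and a Short Proof of Local Time Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostakis and Mazzonetto proved that kernel sums of a diffusion observed at
frequency $n$ converge to its local time at a threshold that may be skew,
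oscillating and sticky at once, or reflecting, for every diverging
normalization $u_n=o(n)$. We give a short proof of their theorem in its full
generality. The difference between the sum and the corresponding time integral
is an average of alternating sums. Reversibility makes correlations
non-negative and non-increasing, and the alternating series test then bounds
this difference by the order $\sqrt{u_n/n}$. One argument covers all sequences
$(u_n)_n$, and no formula for a transition kernel is used.
\end{abstract}

\begin{quote}\small
\textbf{MSC 2020 codes:} 60J55; 60J60; 62M05.\\
\textbf{Keywords:} sticky threshold, skew threshold, local time approximation,
reversibility, high frequency statistics.
\end{quote}

\tableofcontents

\section{Introduction}

Let $X$ be a one-dimensional diffusion observed at the times
$0,1/n,2/n,\dots$. Its local time at $0$ is commonly estimated by
\begin{equation}\label{eq:stat}
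  t\mapsto \frac{u_n}{n}\sum_{i=1}^{[nt]} g\big(u_nX_{\frac{i-1}{n}}\big),
\end{equation}
with $g$ bounded and integrable, $u_n\to\infty$ and $u_n=o(n)$. We are
interested in the case where $0$ is a \emph{skew-oscillating-sticky}
(\textbf{SOS}) threshold, meaning that
\begin{equation}\label{eq:X}
\begin{cases}
  \rd X_t=\nu_t\ind{X_t\ne0}\vd t+\sigma(X_t)\ind{X_t\ne0}\vd B_t
          +\beta\vd L^0_t(X),\\
  \ind{X_t=0}\vd t=\rho\vd L^0_t(X).
\end{cases}
\end{equation}
Here $B$ is a Brownian motion (BM), $L^0(X)$ is the symmetric local time,
$\beta\in[-1,1]$ is the skewness, $\rho\ge0$ is the stickiness, and $\sigma$
may jump at $0$.

For smooth diffusions, the convergence of \eqref{eq:stat} for all such
sequences is due to Jacod \cite{Jac}. Skew and oscillating BM were treated for
$u_n=\sqrt n$ in \cite{LMT,Maz}. Sticky diffusions were treated in \cite{Ana},
for $u_n=o(\sqrt n)$ and $g$ vanishing near $0$. The general statement is the
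main theorem of Anagnostakis and Mazzonetto \cite{AM}, and theirs is the only
proof of it that we know. It starts from estimates on the explicit kernel of
skew-sticky BM. It settles in turn the regimes $u_n=\sqrt n$, $\log n=o(u_n)$
and $u_n=o(\sqrt n)$, joins them along subsequences, and reaches \eqref{eq:X}
through three reductions.

Our contribution is a proof that needs neither the explicit kernel nor a
division into regimes. Put $f_n=u_ng(u_n\,\cdot)$, so that \eqref{eq:stat} is
a Riemann sum for $\int_0^tf_n(X_r)\vd r$. The integral converges by the
occupation times formula, so only the sampling error is at issue. This error
is the average over $\theta\in[0,1]$ of
\[
  \frac1n\Big(f_n(X_0)-f_n(X_{\frac\theta n})+f_n(X_{\frac1n})
  -f_n(X_{\frac{1+\theta}n})+\cdots\Big).
\]
For a reversible process in its stationary regime, the off-diagonal terms in
the second moment of this sum form alternating series with non-positive sums.
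The diagonal terms contribute $O(u_n/n)$, which vanishes under the assumption
on $(u_n)_n$. The same monotonicity of correlations also bounds the transition
density, and this lets us start the process from a point.

\medskip
Section~\ref{sec:not} fixes notation and lists the textbook results that we
use. Section~\ref{sec:main} states the theorem and the sampling bound behind
it, and Section~\ref{sec:disc} relates them to earlier methods.
Sections~\ref{sec:prelim} and~\ref{sec:sampling} prove the sampling bound, and
Section~\ref{sec:proof} deduces the theorem. No result of \cite{AM} is used.

\section{Notation and classical results}\label{sec:not}

\subsection{Convergence and sampling error}

We write \emph{ucp} for convergence in probability, uniformly on compact time
intervals. For non-decreasing processes with a continuous limit, it follows
from convergence in probability at each fixed time \cite[\S2.2.3]{JP}.

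All functions are Borel, and $\mu(f):=\int f\vd\mu$. For a bounded function
$f$, a continuous process $X$ and integers $0\le k\le l$, the \emph{sampling
error} is
\[
  D^n_{k,l}(f,X):=\frac1n\sum_{i=k}^{l-1}f(X_{\frac in})
  -\int_{k/n}^{l/n}f(X_r)\vd r .
\]

\subsection{Local times}

Let $X$ be a continuous semimartingale with finite variation part $V$. Its
right local time $\ell^y_t(X)$ is continuous in $t$, is c\`adl\`ag in $y$, and
grows only when $X=y$. By \cite[\S VI.1]{RY}, almost surely, for all $t$, $y$
and $f\ge0$,
\begin{gather}
  \int_0^tf(X_r)\vd\qv X_r=\int_\R f(y)\,\ell^y_t(X)\vd y,\label{eq:occ}\\
  \ell^y_t(X)=\lim_{\varepsilon\downarrow0}\frac1\varepsilon
     \int_0^t\ind{y\le X_r<y+\varepsilon}\vd\qv X_r,\label{eq:lim}
\end{gather}
and $\ell^0_t(X)-\ell^{0-}_t(X)=2\int_0^t\ind{X_r=0}\vd V_r$. The symmetric
local time is $L^0:=(\ell^0+\ell^{0-})/2$. For a solution of \eqref{eq:X}, the
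last identity reads $\ell^0-\ell^{0-}=2\beta L^0$, whence
\begin{equation}\label{eq:sides}
  \ell^0(X)=(1+\beta)L^0(X),\qquad \ell^{0-}(X)=(1-\beta)L^0(X).
\end{equation}
We also use the It\^o--Tanaka formula, the Dambis--Dubins--Schwarz theorem and
Skorokhod's reflection lemma \cite[VI.1.5, V.1.7, VI.2.1]{RY}.

\subsection{Time-changed Brownian motions}\label{sec:Z}

Let $W$ be either a BM on $I=\R$ or a reflected BM on $I=[0,\infty)$. Let
$\mu$ be a locally finite measure on $I$ such that
\begin{equation}\label{eq:eta}
  \mu(\rd z)\ge\eta^{-2}\vd z\quad\text{for some constant }\eta>0 .
\end{equation}
The process $A_u:=\int_I\ell^z_u(W)\,\mu(\rd z)$ is continuous and strictly
increasing, and $A_u\ge u/\eta^2$. Its inverse $\gamma$ therefore satisfies
$\gamma_t\le\eta^2t$. The process $Z_t:=W_{\gamma_t}$ is the \emph{diffusion
on natural scale with speed measure $\mu$}. It is a Markov process with
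infinite lifetime \cite[\S V.47]{RW}. We denote by $\Prob_z$ its law when
started at $z$, and by $(P_t)_{t\ge0}$ its semigroup.

Like every regular one-dimensional diffusion, $Z$ is reversible with respect
to its speed measure. More precisely (see \cite[\S4.11]{IM} or
\cite[\S II.1]{BS}), for every $t>0$,
\begin{equation}\label{eq:sym}
  P_tf(z)=\int_Ip_t(z,y)f(y)\,\mu(\rd y),
  \quad\text{with $p_t$ symmetric and continuous on $I^2$.}
\end{equation}
This qualitative fact is all that we quote about $p_t$.

\section{Main results}\label{sec:main}

\subsection{The SOS-diffusions}

The state space is an interval $J$. It is open and contains $0$ if
$|\beta|<1$. It is $[0,b)$ if $\beta=1$ and $(-b,0]$ if $\beta=-1$, where
$0<b\le\infty$. Solutions are understood in the weak sense, as continuous
$J$-valued semimartingales defined for all times. Let $X$ solve \eqref{eq:X}
with $X_0=x\in J$.

\begin{condition}\label{cond:X}
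\begin{enumerate}
\item[\bf c1.] The function $\sigma$ is positive and $C^1$ on
$J\setminus\{0\}$. From each side of $0$ that lies in $J$, both $\sigma$ and
$\sigma'$ have a finite limit at $0$, and that of $\sigma$ is positive.
\item[\bf c2.] For every $t>0$, the law of $X|_{[0,t]}$ is absolutely
continuous with respect to that of $Y|_{[0,t]}$, where $Y_0=x$ and $Y$ solves
\begin{equation}\label{eq:Y}
\begin{cases}
  \rd Y_t=\frac12(\sigma\sigma')(Y_t)\ind{Y_t\ne0}\vd t
    +\sigma(Y_t)\ind{Y_t\ne0}\vd B_t+\beta\vd L^0_t(Y),\\
  \ind{Y_t=0}\vd t=\rho\vd L^0_t(Y).
\end{cases}
\end{equation}
\end{enumerate}
\end{condition}

This is the part of \cite[Condition~3.1]{AM} that we need. That condition also
asks for uniqueness in law, and for equivalence in \textbf{c2}.

Let $\sigma_0$ equal $\sigma(0+)$ on $(0,\infty)$ and $\sigma(0-)$ on
$(-\infty,0]$. If $|\beta|=1$, give the missing limit any positive value. Set
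\[
  a(y):=1+\beta\sgn(y),\qquad
  m_0(\rd y):=\frac{a(y)}{\sigma_0^2(y)}\vd y+\rho\,\delta_0(\rd y),
\]
where $\sgn(0)=0$.

\subsection{Local time approximation}

\begin{condition}\label{cond:g}
The function $g$ is bounded and Lebesgue integrable, and $\rho\,g(0)=0$. The
positive numbers $u_n$ satisfy $u_n\to\infty$ and $u_n/n\to0$.
\end{condition}

\begin{theorem}[Anagnostakis--Mazzonetto]\label{thm:main}
Assume Conditions~\ref{cond:X} and~\ref{cond:g}. Let $T\in C^1(J)$ satisfy
$T'>0$, $T(0)=0$ and $T'(0)=1$. Then
\[
  \frac{u_n}{n}\sum_{i=1}^{[n\cdot]}g\big(u_nT(X_{\frac{i-1}n})\big)
  \xrightarrow[n\to\infty]{\textup{ucp}} m_0(g)\,L^0(X).
\]
\end{theorem}

Taking $T(y)=y$ gives the main theorem of \cite{AM}, their Theorem~3.5. Taking
$\nu=0$ and $\sigma=\sigma_0$, so that $Y=X$ satisfies \textbf{c2}, gives
their Theorems~3.3 and~3.4 with fewer assumptions on $T$.

The theorem rests on the following non-asymptotic bound.

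\begin{proposition}[Sampling bound]\label{prop:bound}
Let $Z$, $\mu$ and $\eta$ be as in Section~\ref{sec:Z}. For every bounded
$f\in L^2(\mu)$, every $z\in I$ and all integers $n,N\ge1$,
\[
  \big\|D^n_{0,N}(f,Z)\big\|_{L^2(\Prob_z)}
  \le\frac{2\|f\|_\infty}{n}
  +13\Big(\frac Nn\Big)^{1/4}\Big(\frac{\eta\,\mu(f^2)}{n}\Big)^{1/2}.
\]
\end{proposition}

\section{Discussion and related results}\label{sec:disc}

\subsection{Related methods}

The closest precedent for our method is the work of Altmeyer and Chorowski
\cite[\S2]{AC}. They bound sampling errors of stationary Markov processes with
a normal generator by means of the functional calculus. For finite $\mu$,
Lemma~\ref{lem:alt} is, up to the constant, the $L^2$ case of their bound. The
alternating sums give an elementary proof, which also applies to infinite
$\mu$.

For BM started at a point, a bound of the same shape as
Proposition~\ref{prop:bound} was obtained by Altmeyer \cite[\S3.1]{Alt} by
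Fourier analysis, and applied there to local times. The results for general
Markov processes in \cite[\S3.2]{Alt} require Lebesgue densities, which sticky
processes lack. For merely square integrable $f$ they also lose a logarithm,
which we cannot afford when $u_n$ is close to $n$.

The comparison of \eqref{eq:stat} with a time integral appears in
\cite{Jac,Ana} and in \cite[\S6.3]{AM}, where it serves for $u_n=o(\sqrt n)$.
The change of variable in Section~\ref{sec:proof} composes two maps from
\cite[\S7]{AM}. The localization, the use of \textbf{c2} and the passage to
ucp convergence also follow that paper. Two further devices are standard:
bounding a heat kernel by its time integral (Lemma~\ref{lem:kernel}), and
cutting time dyadically near a deterministic start.

\subsection{Occupation times}

For a Borel set $U$, Lemma~\ref{lem:X} below applies to $f_n=\mathbf 1_U$. It
shows that $\frac1n\sum_{i=1}^{[n\cdot]}\mathbf 1_U(X_{(i-1)/n})$ converges to
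$\int_0^\cdot\mathbf 1_U(X_r)\vd r$, and the convergence is ucp by
monotonicity. This recovers \cite[Lemma~3.7 and Corollary~3.8]{AM}, the other
limit theorem behind the stickiness estimator of that paper.

\section{Preliminary results on time-changed BM}\label{sec:prelim}

In this section and the next, $Z$ is as in Section~\ref{sec:Z}. We write
$\E_\mu:=\int_I\E_z[\,\cdot\,]\,\mu(\rd z)$, which is integration against a
$\sigma$-finite measure on paths. For bounded $f\in L^2(\mu)$, let
$c_f(t):=\mu(fP_tf)$.

\begin{lemma}\label{lem:mono}
The function $c_f$ is non-negative and non-increasing, and
\[
  \E_\mu[f(Z_r)f(Z_{r+t})]=c_f(t)=\mu\big((P_{t/2}f)^2\big),\qquad r,t\ge0 .
\]
\end{lemma}

\begin{proof}
By symmetry and $P_t1=1$, the measure $\mu$ is invariant. With the Markov
property, this gives the first equality. The second follows from symmetry and
$P_t=P_{t/2}P_{t/2}$. Since $(P_th)^2\le P_t(h^2)$, invariance also shows that
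each $P_t$ is a contraction of $L^2(\mu)$. Hence the last expression is
non-increasing in $t$.
\end{proof}

\begin{lemma}\label{lem:kernel}
For all $t>0$ and $z,y\in I$, we have $p_t(z,y)\le2\eta/\sqrt t$.
\end{lemma}

\begin{proof}
For a BM $B$, Tanaka's formula gives
$\E[\ell^y_u(B)]\le\E|B_u-B_0|\le\sqrt u$. Moreover,
$\ell^y(|B|)=\ell^y(B)+\ell^{-y}(B)$ for $y\ge0$. So
$\E_z[\ell^y_u(W)]\le2\sqrt u$ whether or not $W$ is reflected. Since
$\gamma_t\le\eta^2t$, for every bounded interval $U\subset I$ and every $z$,
\[
  \E_z\int_0^t\mathbf 1_U(Z_r)\vd r
  =\E_z\int_0^{\gamma_t}\mathbf 1_U(W_u)\vd A_u
  =\E_z\int_U\ell^y_{\gamma_t}(W)\,\mu(\rd y)\le2\eta\sqrt t\,\mu(U).
\]
Integrate this over $z\in U$ against $\mu$. By Lemma~\ref{lem:mono},
\[
  t\,c_{\mathbf 1_U}(t)\le\int_0^tc_{\mathbf 1_U}(r)\vd r
  \le2\eta\sqrt t\,\mu(U)^2 .
\]
For two such intervals $U,U'$, the Cauchy--Schwarz inequality now gives
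\[
  \int_{U\times U'}p_t\vd(\mu\otimes\mu)
  =\mu\big(P_{t/2}\mathbf 1_U\,P_{t/2}\mathbf 1_{U'}\big)
  \le\frac{2\eta}{\sqrt t}\,\mu(U)\mu(U').
\]
Take for $U,U'$ shrinking neighborhoods in $I$ of $z,y$. They have positive
measure and $p_t$ is continuous, so the claim follows.
\end{proof}

\section{Proof of the sampling bound, Proposition~\ref{prop:bound}}
\label{sec:sampling}

Fix $n$ and a bounded $f\in L^2(\mu)$, and write $D_{k,l}:=D^n_{k,l}(f,Z)$. We
first start $Z$ from $\mu$, and then from a point.

\begin{lemma}\label{lem:alt}
For every $N\ge1$, we have $\E_\mu[D_{0,N}^2]\le2N\mu(f^2)/n^2$.
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, put $t_{2i}:=i/n$ and $t_{2i+1}:=(i+\theta)/n$. These
times are non-decreasing, and
\[
  D_{0,N}=\frac1n\int_0^1S_\theta\vd\theta,
  \qquad\text{where}\quad S_\theta:=\sum_{j=0}^{2N-1}(-1)^jf(Z_{t_j}).
\]
By Lemma~\ref{lem:mono},
\[
  \E_\mu[S_\theta^2]=2Nc_f(0)
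  +2\sum_{j=0}^{2N-2}\ \sum_{k=j+1}^{2N-1}(-1)^{k-j}c_f(t_k-t_j).
\]
Each inner sum starts with a minus sign, alternates, and has terms of
non-increasing modulus. It is therefore non-positive, and
$\E_\mu[S_\theta^2]\le2N\mu(f^2)$. Jensen's inequality in $\theta$ gives the
result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $1\le k<l\le2k$. By the Markov property at time $k/n$ and
Lemmas~\ref{lem:kernel} and~\ref{lem:alt},
\[
  \E_z[D_{k,l}^2]=\int_Ip_{k/n}(z,y)\,\E_y[D_{0,l-k}^2]\,\mu(\rd y)
  \le2\eta\sqrt{\frac nk}\;\frac{2k\,\mu(f^2)}{n^2}
  =4\sqrt{\frac kn}\;\frac{\eta\,\mu(f^2)}{n}.
\]
Apply Minkowski's inequality to the decomposition
\[
  D_{0,N}=D_{0,1}+\sum_{j\ge0:\,2^j<N}D_{2^j,\,\min(2^{j+1},N)} .
\]
The bound follows, because $|D_{0,1}|\le2\|f\|_\infty/n$ and
$2\sum_{2^j<N}2^{j/4}\le2N^{1/4}/(1-2^{-1/4})\le13N^{1/4}$.
\end{proof}

\section{Proof of the local time approximation, Theorem~\ref{thm:main}}
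\label{sec:proof}

We put $Y$ on natural scale, deduce that the sampling error of $X$ vanishes,
and compute the limit of the time integral.

\subsection{From time-changed BM to SOS-diffusions}

Suppose that $\beta>-1$. Let $I:=\R$ if $\beta<1$, and $I:=[0,\infty)$ if
$\beta=1$. The function $h:=\sigma_0/a$ on $I$ is positive and depends only on
the sign of its argument. Define
\[
  s(y):=\int_0^y\frac{h(v)}{\sigma(v)}\vd v\quad(y\in J),\qquad
  \mu(\rd z):=\frac{\rd z}{h^2(z)}+\rho\,\delta_0(\rd z)\quad\text{on }I .
\]
Then $s$ is strictly increasing and preserves signs, and $\mu$ satisfies
\eqref{eq:eta} with $\eta=\max_Ih$.

\begin{lemma}\label{lem:scale}
The process $M:=s(Y)$ is the diffusion on natural scale with speed measure
$\mu$, started at $s(x)$.
\end{lemma}

\begin{proof}
Write $L:=L^0(Y)$. If $\beta=1$, extend $s$ by $0$ to the left of the origin.
By \textbf{c1}, the It\^o--Tanaka formula applies to $s(Y)$ after stopping $Y$
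in compact subsets of $J$. Away from $0$, the drift is
$\frac12\sigma(\sigma s')'=\frac12\sigma h'=0$. By \eqref{eq:sides}, the
coefficient of $L$ is
\[
  \beta s'(0-)+\frac{1+\beta}2\big(s'(0+)-s'(0-)\big)
  =\frac{(1+\beta)s'(0+)-(1-\beta)s'(0-)}2=\frac12\ind{\beta=1}.
\]
Therefore
\[
  M=R+\tfrac12\ind{\beta=1}L,\qquad
  R_t:=s(x)+\int_0^th(M_r)\ind{M_r\ne0}\vd B_r .
\]
Since $\rd\qv M=s'(Y)^2\vd\qv Y$, formulas \eqref{eq:lim} and \eqref{eq:sides}
give $\ell^0(M)=s'(0+)\ell^0(Y)=L$. Split $[0,t]$ according to whether $M$
vanishes. By the second line of \eqref{eq:Y} and by \eqref{eq:occ},
\begin{equation}\label{eq:clock}
  t=\int_0^t\frac{\rd\qv M_r}{h^2(M_r)}+\rho L_t
   =\int_I\ell^z_t(M)\,\mu(\rd z).
\end{equation}

By the Dambis--Dubins--Schwarz theorem, $R_t=B'_{\qv M_t}$ for a BM $B'$
started at $s(x)$, possibly on an extended space. If $\beta<1$, let $W:=B'$.
If $\beta=1$, let $W$ be the reflected BM
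$W_u:=B'_u+\sup_{v\le u}\max(-B'_v,0)$. In both cases $M_t=W_{\qv M_t}$. For
$\beta=1$ this is Skorokhod's lemma, as $M\ge0$ and $L$ grows only when $M=0$.
By \eqref{eq:lim}, $\ell^z_t(M)=\ell^z_{\qv M_t}(W)$, so \eqref{eq:clock} says
that $A_{\qv M_t}=t$. Hence $\qv M=\gamma$ and $M_t=W_{\gamma_t}$.
\end{proof}

The next lemma holds for every $\beta\in[-1,1]$.

\begin{lemma}\label{lem:X}
Assume Condition~\ref{cond:X}. Let $(f_n)_n$ be bounded functions on $J$ such
that, for every compact $K\subset J$,
\[
  \|f_n\|_\infty+\int_Kf_n^2(y)\vd y+\rho f_n^2(0)=o(n).
\]
Then $D^n_{0,[nt]}(f_n,X)\to0$ in probability for every $t>0$.
\end{lemma}

\begin{proof}
Replacing $X$, $Y$, $\sigma$, $f_n$ by $-X$, $-Y$, $\sigma(-\,\cdot)$,
$f_n(-\,\cdot)$ changes $\beta$ into $-\beta$ and preserves the hypotheses. So
we may assume that $\beta>-1$.

Fix a compact $K\subset J$. Let $\tilde f_n:=f_n\circ s^{-1}$ on $s(K)$, and
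$\tilde f_n:=0$ elsewhere. Since $h\sigma$ is bounded below on
$K\setminus\{0\}$,
\[
  \mu(\tilde f_n^2)\le\int_K\frac{f_n^2(y)}{h(y)\sigma(y)}\vd y
  +\rho f_n^2(0)=o(n).
\]
By Lemma~\ref{lem:scale} and Proposition~\ref{prop:bound},
$D^n_{0,[nt]}(\tilde f_n,M)\to0$ in $L^2$. This variable equals
$D^n_{0,[nt]}(f_n,Y)$ on the event that $Y$ stays in $K$ up to time $t$, whose
probability is arbitrarily close to $1$ for large $K$. Thus
$D^n_{0,[nt]}(f_n,Y)\to0$ in probability.

Finally, for $\varepsilon>0$, the inequalities
$|D^n_{0,[nt]}(f_n,\cdot)|>\varepsilon$ define Borel subsets of $C([0,t];J)$.
Their probabilities tend to $0$ under the law of $Y$, and hence under the law
of $X$ by \textbf{c2}.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By treating its positive and negative parts separately, we may assume that
$g\ge0$. The statistic is then non-decreasing in time, so it suffices to prove
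convergence in probability at a fixed $t>0$.

Put $f_n(y):=u_ng(u_nT(y))$. Then $\|f_n\|_\infty=O(u_n)$ and
$\rho f_n(0)=0$. Let $\varphi$ be a bounded function on $J$ that vanishes
outside a compact subset of $J$. The substitution $v=u_nT(y)$ gives
\begin{equation}\label{eq:subst}
  \int_Jf_n(y)\varphi(y)\vd y=\int_\R g(v)\,\psi(v/u_n)\vd v,
\end{equation}
where $\psi:=(\varphi/T')\circ T^{-1}$ on $T(J)$ and $\psi:=0$ elsewhere. The
function $\psi$ is bounded and does not depend on $n$.

\emph{Step 1: the sum is close to the integral.} Taking $\varphi=\mathbf 1_K$
in \eqref{eq:subst} shows that $\int_Kf_n\vd y=O(1)$ for compact $K\subset J$.
Hence $\int_Kf_n^2\vd y=O(u_n)=o(n)$, and Lemma~\ref{lem:X} applies. The
integral of $f_n(X)$ between $[nt]/n$ and $t$ is $O(u_n/n)$, so
\[
  \frac1n\sum_{i=1}^{[nt]}f_n(X_{\frac{i-1}n})-\int_0^tf_n(X_r)\vd r
  \longrightarrow0\quad\text{in probability.}
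\]

\emph{Step 2: the integral converges.} We argue path by path. Take
$\varphi(y):=\ell^y_t(X)/\sigma^2(y)$ for $y\ne0$, and $\varphi(0):=0$. This
function is bounded and vanishes outside the compact set $X([0,t])\subset J$.
The time spent at $0$ contributes $\rho f_n(0)L^0_t(X)=0$ to the integral of
$f_n(X)$. So \eqref{eq:occ} and \eqref{eq:subst} give
\[
  \int_0^tf_n(X_r)\vd r=\int_Jf_n(y)\varphi(y)\vd y
  =\int_\R g(v)\,\psi(v/u_n)\vd v .
\]
By \eqref{eq:sides} and $T'(0)=1$, for every $v\ne0$,
\[
  \psi(v/u_n)\longrightarrow\frac{a(v)}{\sigma_0^2(v)}\,L^0_t(X).
\]
If $|\beta|=1$ and $v$ lies on the side that $J$ omits, this holds because
both sides are zero. By dominated convergence and $\rho\,g(0)=0$, the integral
tends almost surely to $m_0(g)L^0_t(X)$. Together with Step~1, this proves the
theorem.
\end{proof}

\end{document}
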